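\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}

\title{$\top$-avoiding strong rectangulations and the inversion sequence classes
$I(010,101,120,201)$ and $I(011,201)$:\\
generating function, asymptotics, and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asinowski and Polley proved that $\top$-avoiding strong rectangulations are equinumerous with the classes of inversion sequences $I(010,101,120,201)$ and $I(011,201)$, and that four statistics agree on these families. We compute the common generating function, jointly with all four statistics. When the statistics are ignored, it reduces to a single Lambert series. We deduce that the counting sequence is asymptotic to $c\,(3+2\sqrt2)^n n^{-3/2}$, where $c$ is an explicit infinite product, and we find the joint limit law of the statistics. Then we prove that the counting series satisfies no algebraic differential equation, and that the same holds for rushed Dyck paths. This determines the nature of the generating function of every rectangulation class defined by $\top$-like patterns.
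\end{abstract}

\section{Introduction}

Rectangulations are tilings of a rectangle by finitely many rectangles. Several of their best known families can be described by forbidden configurations of segments, and such families have been generated and counted by Merino and M\"utze~\cite{MM} and by Asinowski and Banderier~\cite{AB}. Asinowski and Polley~\cite{AP} gave a general definition of a rectangulation pattern and studied the four smallest ones: $\top$, $\bot$, $\vdash$, and $\dashv$. Sano~\cite{Sano} then showed that forbidding any pattern lowers the growth constant of strong rectangulations.

The central class of~\cite{AP} is $R^s(\top)$, the class of $\top$-avoiding strong rectangulations. The main theorem there says that $R^s(\top)$, $I(010,101,120,201)$, and $I(011,201)$ have the same counting sequence
\[
(a_n)_{n\ge1}=1,\ 2,\ 5,\ 15,\ 51,\ 189,\ 746,\ 3091,\ \dots
\]
(A279555 in~\cite{OEIS}), and that a quadruple of statistics has the same distribution on the three families. This proved a conjecture of Yan and Lin~\cite{YL}, and showed that $a_n$ counts all nine classes of Case~166 of Callan and Mansour~\cite{CM}.

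The theorem does not evaluate $a_n$, and to our knowledge no formula for its generating function has been given. Generating trees and functional equations are known~\cite{KMY,Pantone}, and Pantone used them to compute $500$ terms. Britt and Beaton~\cite{BB} list the class among those whose generating function is not believed, or not known, to be algebraic. The OEIS entry records, without proof, an estimate of the form $c\,(3+2\sqrt2)^nn^{-3/2}$ with a numerical constant, due to Kot\v{e}\v{s}ovec. Asinowski and Polley name it as a general goal to decide whether the generating function of a rectangulation class is rational, algebraic, or D-finite.

Two recent papers on other classes are the closest to this one. Zinn-Justin~\cite{ZJ} reduced the enumeration of two permutation classes to $q$-difference equations, found their asymptotics, and proved that their generating functions are not D-finite. Ma, Mansour, and Zhang~\cite{MMZ} expressed the generating function of Case~207 of~\cite{CM} by a Lambert series. The change of variables that we use appears in both papers, and the Lambert series of~\cite{MMZ} turns out to be the one that occurs here.

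We evaluate the distribution that was shown in~\cite{AP} to be common to the three families. Our main result is an explicit generating function in five variables, which mark the size and the four statistics. For $A(x)=\sum_{n\ge1}a_nx^n$ it gives
\[
1+x+xA(x)=\frac{1-4x}{x^2}\sum_{m\ge1}(-1)^{m-1}\frac{m^2\eta^m}{F_m(x)},
\qquad
\eta=\frac{1-5x-\sqrt{(1-4x)(1-6x+x^2)}}{2x},
\]
where $F_1=F_2=1$ and $F_{m+1}=F_m-xF_{m-1}$. We use it to prove the asymptotic estimate above, with the constant in closed form. We also show that $A(x)$ satisfies no algebraic differential equation, which is stronger than not being D-finite.

The paper is organized as follows. Section~\ref{sec:def} fixes the notation and states the results that we use. In Section~\ref{sec:enum} we find the generating function (Theorem~\ref{thm:main} and Corollary~\ref{cor:lambert}), and then the asymptotics and the limit law (Theorem~\ref{thm:asy} and Corollary~\ref{cor:law}). In Section~\ref{sec:nature} we classify the generating functions of all classes defined by $\top$-like patterns (Theorem~\ref{thm:trans}), and we relate Cases~166 and~207 (Corollary~\ref{cor:207}).

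\section{Definitions and basics}\label{sec:def}

\subsection{Rectangulations}

We follow the conventions of~\cite{AP}. No four rectangles of a rectangulation meet at a point, and its \emph{size} is the number of rectangles. \emph{Weak} rectangulations are considered up to the equivalence that preserves contacts between rectangles and segments, and \emph{strong} ones up to the equivalence that also preserves contacts between rectangles. For $L\subseteq\{\top,\bot,\vdash,\dashv\}$, we write $R^w(L)$ and $R^s(L)$ for the weak and the strong rectangulations that have no joint of a shape in $L$.

Let $\mathsf N,\mathsf S,\mathsf W,\mathsf E$ be the numbers of rectangles that touch the top, bottom, left, and right side. We study the series
\[
\Phi=\sum_{\mathcal R\in R^s(\top)}x^{\mathrm{size}(\mathcal R)}\,t^{\mathsf N}s^{\mathsf S}u^{\mathsf W}v^{\mathsf E}\ \in\ \mathbb Z[t,s,u,v][[x]].
\]
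Setting $t=s=u=v=1$ gives $A(x)$.

\subsection{Inversion sequences}

An \emph{inversion sequence} of length $n$ is an integer sequence $(e_1,\dots,e_n)$ with $0\le e_j<j$. The class $I(T)$ consists of those that have no subsequence order-isomorphic to a word in $T$. The entry $e_j$ is \emph{high} if $e_j=j-1$, and the \emph{bounce} is $n-\max_je_j$. Left-to-right maxima and right-to-left minima are strict.

By~\cite[Theorems~4, 6, 11 and Propositions~5, 10]{AP}, there are size-preserving bijections that match the statistics in each row of Table~\ref{tab:stat}. The middle class may be replaced by $I(010,110,120,210)$ or by $I(010,100,120,210)$. Hence $\Phi$ is also the generating function of each of these classes.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Variable & $R^s(\top)$ & $I(010,101,120,201)$ & $I(011,201)$\\\hline
$t$ & $\mathsf N$ & left-to-right maxima & zeros\\
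$s$ & $\mathsf S$ & high entries & bounce\\
$u$ & $\mathsf W$ & zeros & high entries\\
$v$ & $\mathsf E$ & bounce & right-to-left minima\\\hline
\end{tabular}
\caption{The matching statistics of~\cite{AP}.}\label{tab:stat}
\end{table}

Cut an inversion sequence into \emph{blocks}, just before each left-to-right maximum. The sequence belongs to $I(010,101,120,201)$ if and only if every block is weakly decreasing and all its entries exceed those of the previous block~\cite[Section~4.1.3, Conditions A and B1]{AP}.

\subsection{Generating functions}

A series $G(x)$ is \emph{D-algebraic} if $P(x,G,G',\dots,G^{(r)})=0$ for some non-zero polynomial $P$. Otherwise it is \emph{differentially transcendental}. Algebraic and D-finite series are D-algebraic, and the D-algebraic Laurent series form a field.

We use two analytic tools. The first is singularity analysis, in the version that is uniform with respect to parameters~\cite[Theorem~VI.4 and Lemma~IX.2]{FS}. The second is the \emph{Luzin--Privalov theorem}~\cite{LP}: a holomorphic function in the unit disc that has non-tangential limit $0$ on a boundary set of positive measure vanishes identically. By conformal mapping, the same holds for a half-disc and a subset of its diameter.

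\section{Enumeration of $R^s(\top)$}\label{sec:enum}

\subsection{A functional equation}

We display only the argument $v$ of $\Phi$, and we put
\[
\bar v=\frac1{1-xv},\qquad D=1-v+xv^2 .
\]

\begin{prop}\label{prop:eq}
The series $\Phi$ is the unique solution in $\mathbb Z[t,s,u,v][[x]]$ of
\begin{equation}\label{eq:fe}
(D+txv)\,\Phi(v)-txv\bigl(1+(s-1)D\bigr)\,\Phi(\bar v)=D\,\frac{tsxuv}{1-xuv}.
\end{equation}
\end{prop}

\begin{proof}
We build the elements of $I(010,101,120,201)$ block by block. The sequences with one block consist of zeros, and they contribute $tsxuv/(1-xuv)$.

Consider a sequence with maximum $M$ and bounce $k$. A new block starts with $M+d$, where $1\le d\le k$, and this entry is high if and only if $d=k$. The rest of the block is an arbitrary multiset of the $d$ values $M+1,\dots,M+d$, written in weakly decreasing order. None of these further entries is zero or high. If the block has length $b$, then the new bounce is $k-d+b$. So appending a block replaces $v^k$ by
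\[
txv\Bigl(\sum_{d=1}^kv^{k-d}\bar v^{\,d}+(s-1)\bar v^{\,k}\Bigr)
=txv\Bigl(\frac{\bar v^{\,k}-v^k}{D}+(s-1)\bar v^{\,k}\Bigr),
\]
where we used $\bar v-v=\bar vD$. Summing over all sequences and multiplying by $D$ gives~\eqref{eq:fe}.

If two solutions differed, then the lowest non-zero coefficient in $x$ of their difference would be annihilated by $1-v$, which is impossible.
\end{proof}

\subsection{The generating function with four statistics}

Let $q=x+2x^2+5x^3+\cdots$ be the series defined by $x=q/(1+q)^2$, and let
\begin{equation}\label{eq:eta}
\eta=\frac{1-(4+t)x-\sqrt{(1-4x)\bigl((1-tx)^2-4x\bigr)}}{2tx}=tx^2+\cdots,
\qquad \omega=(1+q)\eta .
\end{equation}
The series $\eta$ satisfies $(1-4x)\eta=tx(x+\eta+\eta^2)$, so its coefficients are polynomials in $t$ with non-negative integer coefficients. In terms of $q$ and $\omega$, this equation reads
\begin{equation}\label{eq:omega}
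1+q+\omega+\frac q\omega=\frac{(1+q)(1-q)^2}{tq}.
\end{equation}
The variables $u$, $v$, and $s$ enter through
\[
y=\frac{1+q-u}{1+q-qu},\qquad z=\frac{1+q-v}{1+q-qv},\qquad
\Delta(\xi)=(1-\xi)^2+(s-1)\frac{(1-q)^2}{q}\,\xi .
\]
Finally, put $\omega_j=\omega q^j$ and
\[
\varphi_j(z)=\frac{\prod_{i=0}^{j-1}(z+\omega_i)}{\prod_{i=0}^{j}(1+\omega_iz)},\qquad
H(y,z)=\sum_{j\ge0}\frac{\omega_j(1-\omega_j^2)}{\Delta(-\omega_j)}\,\varphi_j(y)\,\varphi_j(z).
\]
The $j$-th summand lies in $q^{j+2}\,\mathbb Z[t,s,y,z][[q]]$, so $H$ is a well-defined formal series. The sum also converges if $q$ and $\omega$ are independent complex numbers with $0<|q|,|\omega|<1$, provided that $|y|,|z|\le1$ and no $\Delta(-\omega_j)$ vanishes. Indeed, the $\varphi_j$ are then uniformly bounded. The next lemma holds in both settings.

\begin{lemma}\label{lem:H}
We have
\begin{equation}\label{eq:H}
(1+\omega z)\Bigl(1+\frac{qz}\omega\Bigr)H(y,z)-\Delta(qz)\,H(y,qz)=\frac{qz}{1-qyz}.
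\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=qz$. Cancelling common factors in $\varphi_j(qz)/\varphi_j(z)$ gives
\[
(1+\omega z)\Bigl(1+\frac{qz}{\omega}\Bigr)\varphi_j(z)=\frac{(\xi+\omega_j)(1+\omega_j\xi)}{\omega_j}\,\varphi_j(\xi).
\]
Expanding both sides shows that $(\xi+\omega_j)(1+\omega_j\xi)-\omega_j\Delta(\xi)=\xi\,\Delta(-\omega_j)$. Hence the left side of~\eqref{eq:H} equals
\[
\xi\sum_{j\ge0}(1-\omega_j^2)\,\varphi_j(y)\,\varphi_j(\xi).
\]
Put $b_j(z)=\prod_{i<j}(z+\omega_i)/(1+\omega_iz)$. The identity
\[
(1+\omega_jy)(1+\omega_j\xi)-(y+\omega_j)(\xi+\omega_j)=(1-\omega_j^2)(1-y\xi)
\]
gives
\[
(1-y\xi)(1-\omega_j^2)\,\varphi_j(y)\varphi_j(\xi)=b_j(y)b_j(\xi)-b_{j+1}(y)b_{j+1}(\xi).
\]
We have $b_0=1$, and $b_j(y)b_j(qz)\to0$ in both settings. So the sum telescopes to $1/(1-y\xi)$.
\end{proof}

\noindent\textit{Remark.} Up to normalization, the $\varphi_j$ are the Takenaka--Malmquist functions, and the telescoping sum is their classical reproducing formula~\cite{Walsh}. The series $H$ was suggested by the Askey--Wilson integral~\cite[Chapter~6]{GR}, which the proof does not need.

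\begin{theorem}\label{thm:main}
The generating function of $R^s(\top)$, and of the classes in Table~\ref{tab:stat}, with respect to the size and the four statistics is
\begin{equation}\label{eq:main}
\Phi=\frac{s(1-q^2)}{q}\,(1-y)(1-z)\sum_{j\ge0}\frac{\omega_j(1-\omega_j^2)}{\Delta(-\omega_j)}\,\varphi_j(y)\,\varphi_j(z).
\end{equation}
\end{theorem}

\begin{proof}
The right side lies in $\mathbb Z[t,s,u,v][[x]]$, so it suffices to check that it satisfies~\eqref{eq:fe}. From the definitions of $q$, $y$, and $z$ we get
\begin{gather*}
v=\frac{(1+q)(1-z)}{1-qz},\qquad \bar v=\frac{(1+q)(1-qz)}{1-q^2z},\\
D=\frac{(1-q)^2z}{(1-qz)^2},\qquad
\frac{xuv}{1-xuv}=\frac{q(1-y)(1-z)}{(1-q)(1-qyz)}.
\end{gather*}
In particular, replacing $v$ by $\bar v$ replaces $z$ by $qz$. Substitute $(1-z)f(z)$ for $\Phi$ in~\eqref{eq:fe}, and multiply by $(1+q)(1-qz)^2/(tq(1-z))$. The equation becomes
\[
\Bigl((1-z)(1-qz)+\frac{(1+q)(1-q)^2}{tq}\,z\Bigr)f(z)-\Delta(qz)f(qz)=s(1-q^2)\frac{(1-y)z}{1-qyz}.
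\]
By~\eqref{eq:omega}, the coefficient of $f(z)$ is $(1+\omega z)(1+qz/\omega)$. By Lemma~\ref{lem:H}, the equation is therefore satisfied by $f(z)=s(1-q^2)q^{-1}(1-y)H(y,z)$.
\end{proof}

\subsection{The counting sequence: a Lambert series}

Since $\varphi_j(1)=1/(1+\omega_j)$, we have
\begin{equation}\label{eq:H11}
H(1,1)=\sum_{j\ge0}\psi(\omega q^j),\qquad\text{where}\quad \psi(\xi)=\frac{\xi(1-\xi)}{(1+\xi)\,\Delta(-\xi)}.
\end{equation}
The polynomials $F_m$ from the introduction satisfy $F_m(x)=(1-q^m)/\bigl((1-q)(1+q)^{m-1}\bigr)$.

\begin{cor}\label{cor:lambert}
With $t=1$ in $\eta$ and $\omega$, we have
\begin{equation}\label{eq:lambert}
1+x+xA(x)=-\frac{(1+q)(1-q)^3}{q^2}\sum_{m\ge1}\frac{m^2(-\omega)^m}{1-q^m}
=\frac{1-4x}{x^2}\sum_{m\ge1}(-1)^{m-1}\frac{m^2\eta^m}{F_m(x)}.
\end{equation}
\end{cor}

\begin{proof}
Set $t=s=1$ and extract the coefficient of $uv$ in~\eqref{eq:main}. A rectangulation with $\mathsf W=\mathsf E=1$ either has size $1$, or consists of two rectangles of full height with a possibly empty element of $R^s(\top)$ between them. So the left side gives $x+x^2(1+A)$.

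On the right side, $1-z=\frac{1-q}{1+q}\,v+O(v^2)$, and similarly for $1-y$. Hence the coefficient is $\frac{(1-q)^3}{q(1+q)}H(1,1)$. For $s=1$ we have $\psi(\xi)=-\sum_{m\ge1}m^2(-\xi)^m$. Summing over $j$ in~\eqref{eq:H11} and dividing by $x$ gives the first expression. The second one follows from $\omega=(1+q)\eta$ and $(1-q)^2/q=(1-4x)/x$.
\end{proof}

For example, $\eta=x^2+5x^3+25x^4+126x^5+640x^6+3275x^7+16877x^8+\cdots$, and the terms with $m\le4$ give $1+x+x^2+2x^3+5x^4+15x^5+51x^6+\cdots$, as expected.

\subsection{Asymptotics and the limit law}

Put
\[
\rho=3-2\sqrt2,\qquad \rho_t=\frac1{(1+\sqrt{1+t})^{2}},\qquad
p=\frac{1+\sqrt2-\sqrt{2\sqrt2-1}}2=0.53101\ldots
\]
Then $\rho_1=\rho$, $\;p+1/p=1+\sqrt2=\rho^{-1/2}$, and $q(\rho)=p^2$.

\begin{theorem}\label{thm:asy}
We have $a_n=c\,(3+2\sqrt2)^n\,n^{-3/2}\bigl(1+O(1/n)\bigr)$, where
\[
c=\frac{(1+\sqrt2)\sqrt{8+5\sqrt2}}{2\sqrt\pi}\cdot\frac{(1+p)^3}{1-p}\prod_{i\ge1}\Bigl(\frac{1-p^{2i}}{1+p^{2i-1}}\Bigr)^{8}=0.003910\ldots
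\]
More generally, uniformly for $(t,s,u,v)$ in a complex neighborhood of $(1,1,1,1)$,
\begin{equation}\label{eq:unif}
[x^n]\,\Phi=\rho_t^{-n}n^{-3/2}\bigl(C(t,s,u,v)+O(1/n)\bigr),
\end{equation}
where $C$ is holomorphic. With $q=p^2$ in $y$, $z$, and $\Delta$, we have
\begin{equation}\label{eq:C}
C(1,s,u,v)=\frac{\sqrt{8+5\sqrt2}}{2\sqrt\pi}\cdot\frac{s(1-q^2)}{p}\,(1-y)\Pi(y)\,(1-z)\Pi(z)\prod_{i\ge0}\frac{(1-q^{i+1})^4}{\Delta(-pq^i)^2},
\end{equation}
where $\Pi(z)=\prod_{i\ge0}\Delta(q^{i+1}z)/(1+pq^iz)^2$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the dominant singularity.} Regard the right side of~\eqref{eq:main} as a function of the independent variables $x$, $\eta/x$, $s$, $u$, $v$. This is possible because $\omega/q=(\eta/x)/(1+q)$. On the compact set
\[
|x|\le\rho,\qquad |\eta/x|\le\rho^{-1/2},\qquad s=u=v=1
\]
we have $|q|\le p^2$, $|\omega|\le p$, and $y=z=q$. So all denominators are bounded away from $0$ and the series converges geometrically. Hence the function is holomorphic in a neighborhood of this set.

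For $t=1$, the series $\eta/x$ has non-negative coefficients and takes the value $\rho^{-1/2}$ at $x=\rho$. Thus the actual values of $\eta/x$ for $|x|\le\rho$ lie in the compact set. The radicand in~\eqref{eq:eta} has the simple zero $\rho_t$. For $t$ near $1$, its other zeros are $1/4$ and a point near $1/\rho$.

By continuity, there is an $\varepsilon>0$ with the following property for all $(t,s,u,v)$ near $(1,1,1,1)$. The series $\Phi$ is holomorphic and uniformly bounded for $|x/\rho_t|<1+\varepsilon$, $\;x/\rho_t\notin[1,\infty)$, and near $\rho_t$ it is a holomorphic function of $X=\sqrt{1-x/\rho_t}$ and the parameters. Singularity analysis gives~\eqref{eq:unif}, where $-2\sqrt\pi\,C$ is the coefficient of $X$ in $\Phi$.

Now let $t=1$. We have $(1-4\rho)(1-\rho^2)/(1-5\rho)^2=8+5\sqrt2$, so~\eqref{eq:eta} gives
\[
q=p^2+O(X^2),\qquad \omega=p\Bigl(1-\sqrt{8+5\sqrt2}\;X\Bigr)+O(X^2).
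\]
From now on fix $q=p^2$, treat $\omega$ as a free variable, and let $\dot H$ be the value of $\omega\,\partial H/\partial\omega$ at $\omega=p$. Then
\begin{equation}\label{eq:CH}
C(1,s,u,v)=\frac{\sqrt{8+5\sqrt2}}{2\sqrt\pi}\cdot\frac{s(1-q^2)}q\,(1-y)(1-z)\,\dot H(y,z).
\end{equation}

\textbf{Step 2: dependence on $y$ and $z$.} The coefficients of~\eqref{eq:H} depend on $\omega$ only through $\omega+q/\omega$, whose derivative vanishes at $\omega=p$. Differentiating~\eqref{eq:H} therefore gives
\[
(1+pz)^2\dot H(y,z)=\Delta(qz)\,\dot H(y,qz).
\]
By iteration, $\dot H(y,z)=\dot H(y,0)\,\Pi(z)$. Since $H$ is symmetric,
\begin{equation}\label{eq:factor}
\dot H(y,z)=\dot H(0,0)\,\Pi(y)\,\Pi(z)\qquad(|y|,|z|\le1).
\end{equation}

\textbf{Step 3: the constant.} Write $\Delta(\xi)=(1-a\xi)(1-\xi/a)$, so that $a$ is near $1$. Put $(\xi)_\infty=\prod_{i\ge0}(1-\xi q^i)$ and $\vartheta(\xi)=(\xi)_\infty(q/\xi)_\infty$. We use the identity
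\begin{equation}\label{eq:bailey}
\sum_{j\in\mathbb Z}\psi(\omega q^j)=
\frac{(q)_\infty^2(qa)_\infty^2(q/a)_\infty^2\;\omega\,\vartheta(\omega^2)}{\vartheta(-\omega)^2\,\vartheta(-a\omega)\,\vartheta(-\omega/a)}.
\end{equation}
It is a special case of Bailey's ${}_6\psi_6$ summation~\cite[Section~5.3]{GR}, and here is a direct proof. By continuity we may assume $a\ne1$. Both sides are invariant under $\omega\mapsto q\omega$; for the right side this follows from $\vartheta(q\xi)=-\vartheta(\xi)/\xi$. Modulo $q^{\mathbb Z}$, both have only simple poles, at $-1$, $-a$, and $-1/a$, and both have residue $-2/\Delta(1)$ at $-1$. Both vanish at $1$, $p$, and $-p$; for the left side this follows from $\psi(1/\xi)=-\psi(\xi)$. Their difference is an elliptic function with at most two poles and at least three zeros, so it is zero.

By~\eqref{eq:H11} and $\psi(1/\xi)=-\psi(\xi)$, the left side of~\eqref{eq:bailey} is the value of $H(1,1)$ at $\omega$ minus its value at $q/\omega$. Apply $\omega\,\partial/\partial\omega$ at $\omega=p$. The left side gives $2\dot H(1,1)$, and $\vartheta(\omega^2)$ gives $2(q)_\infty^2$. Hence
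\[
\dot H(1,1)=p\,\frac{(q)_\infty^4(qa)_\infty^2(q/a)_\infty^2}{(-p)_\infty^4(-pa)_\infty^2(-p/a)_\infty^2}
=p\,\Pi(1)^2\prod_{i\ge0}\frac{(1-q^{i+1})^4}{\Delta(-pq^i)^2}.
\]
Since $\Pi(1)\neq0$, this determines $\dot H(0,0)$ in~\eqref{eq:factor}, and~\eqref{eq:CH} becomes~\eqref{eq:C}.

Finally, let $s=u=v=1$ and $P=(q)_\infty/(-p)_\infty$. Then $y=z=q$, $\;(1-q)\Pi(q)=\frac{1+p}{1-p}P^2$, and the last product in~\eqref{eq:C} is $P^4$. With $(1-q^2)/p=(1+\sqrt2)(1-p^2)$, we obtain $C(1,1,1,1)=c$.
\end{proof}

\begin{cor}\label{cor:law}
For a uniformly random element of $R^s(\top)$ of size $n$, the vector
\[
\Bigl(\frac{\mathsf N-(1-1/\sqrt2)\,n}{\sqrt n},\ \mathsf S,\ \mathsf W,\ \mathsf E\Bigr)
\]
converges in distribution. In the limit, the first coordinate is a centered Gaussian with variance $\sqrt2/8$. It is independent of the other three, whose probability generating function is $C(1,s,u,v)/c$. In particular, $\mathsf W$ and $\mathsf E$ are asymptotically independent.
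\end{cor}

\begin{proof}
For $t=e^\lambda$ we have $\log(\rho/\rho_t)=(1-1/\sqrt2)\lambda+\frac{\sqrt2}{16}\lambda^2+O(\lambda^3)$. Take $t=e^{\lambda/\sqrt n}$ in~\eqref{eq:unif}. The moment generating function of the vector then converges near the origin to $e^{\sqrt2\lambda^2/16}\,C(1,s,u,v)/c$, and this implies convergence in distribution. The last claim holds because $C(1,1,u,v)$ is a function of $u$ times a function of $v$.
\end{proof}

\section{Generating functions for $L\subseteq\{\top,\bot,\vdash,\dashv\}$}\label{sec:nature}

Up to symmetry, there are five non-empty sets $L$. Table~\ref{tab:nature} gives the nature of their generating functions. The rational and algebraic entries follow from the enumerations in~\cite{AP}. In this section we prove the two remaining entries.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
$L$ & $R^w(L)$ & $R^s(L)$\\\hline
$\{\top\}$ & algebraic & differentially transcendental\\
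$\{\top,\bot\}$ & rational & differentially transcendental\\
$\{\top,\vdash\}$, \ $\{\top,\bot,\vdash\}$, \ $\{\top,\bot,\vdash,\dashv\}$ & rational & rational\\\hline
\end{tabular}
\caption{The generating functions of classes defined by $\top$-like patterns.}\label{tab:nature}
\end{table}

\subsection{Lambert series: a criterion for differential transcendence}

A natural boundary rules out D-finiteness, but not D-algebraicity, as theta functions show. We use a finer property of our series. Almost every boundary point can be approached in such a way that a chosen derivative tends to infinity while all lower derivatives converge.

\begin{prop}\label{prop:crit}
Let $U$ be an open disc centered on the real axis, and let $U^+$ be its upper half. Let $w$ be holomorphic on $U$ with $0<|w|<1$, and let $k\ge0$ be an integer. Then the function
\[
\Lambda(\tau)=\sum_{m\ge1}\frac{m^k\,w(\tau)^m}{1-e^{2\pi\ii m\tau}}\qquad(\tau\in U^+)
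\]
satisfies no equation $P(\Lambda,\Lambda',\dots,\Lambda^{(r)})=0$ in which $P$ is a non-zero polynomial with coefficients holomorphic on $U$.
\end{prop}

\begin{proof}
After shrinking $U$, we may assume that $|w|$ is bounded away from $0$ and from $1$, and that each derivative of $w$ is bounded. Let $\Lambda_m$ be the $m$-th summand, and let $\|\tau\|$ be the distance from $\tau\in\mathbb C$ to $\mathbb Z$. In the closed upper half-plane, $|1-e^{2\pi\ii\tau}|$ is at least a positive constant times $\min(1,\|\tau\|)$. So the Leibniz rule gives
\begin{equation}\label{eq:bound}
|\Lambda_m^{(j)}(\tau)|\le K_j\,m^{k+j}\,|w(\tau)|^m\,\min(1,\|m\tau\|)^{-j-1}\qquad(\tau\in U,\ \operatorname{Im}\tau\ge0),
\end{equation}
where $K_j$ does not depend on $m$ or $\tau$.

Let $\Xi$ be the set of real $\xi\in U$ with $\inf_{m\ge1}m^2\|m\xi\|>0$. By the Borel--Cantelli lemma, it has full measure in $U\cap\mathbb R$. For $\xi\in\Xi$, the series $\ell_j(\xi)=\sum_m\Lambda_m^{(j)}(\xi)$ converges by~\eqref{eq:bound}.

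\medskip\noindent\textbf{Claim 1.} \emph{For $\xi\in\Xi$, the function $\Lambda^{(j)}$ has non-tangential limit $\ell_j(\xi)$ at $\xi$.}

Suppose that $|\tau-\xi|\le K\operatorname{Im}\tau$. Since $m\operatorname{Im}\tau\le\|m\tau\|$, we have
\[
\|m\xi\|\le\|m\tau\|+m|\tau-\xi|\le(1+K)\|m\tau\|.
\]
The claim follows from~\eqref{eq:bound} by dominated convergence.

\medskip\noindent\textbf{Claim 2.} \emph{For $\xi\in\Xi$ and $r\ge0$, there is a sequence of points of $U^+$ tending to $\xi$ along which $\Lambda^{(j)}\to\ell_j(\xi)$ for all $j<r$, and $\Lambda^{(r)}\to\infty$.}

Since $\xi$ is irrational, there are infinitely many reduced fractions $h/n$ with $|\xi-h/n|<n^{-2}$. Let $n\to\infty$ along these fractions, and put
\[
\kappa=|w(\xi)|,\qquad \delta=\kappa^{\,n/(r+1/2)},\qquad \tau_n=\frac hn+\ii\delta .
\]
Then $\tau_n\to\xi$, and hence $|w(\tau_n)|^n=\kappa^{n+o(n)}$.

First consider the indices $m$ not divisible by $n$. For them, $\|m\tau_n\|\ge\|mh/n\|\ge1/n$. If $m>n$, this is at least $1/m$. If $m<n$, then $\|m\xi\|\le\|mh/n\|+1/n\le2\|m\tau_n\|$. So $m^2\|m\tau_n\|$ is bounded below by a positive constant that depends only on $\xi$. By~\eqref{eq:bound} and dominated convergence,
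\[
\sum_{m:\ n\nmid m}\Lambda_m^{(j)}(\tau_n)\longrightarrow\ell_j(\xi)\qquad\text{for every }j.
\]

Now consider the multiples $m$ of $n$. For them, $\|m\tau_n\|=m\delta\ge\delta$. For $j<r$, the bound~\eqref{eq:bound} shows that their total contribution is at most
\[
\kappa^{n+o(n)}\delta^{-r}=\kappa^{\,n/(2r+1)+o(n)}\longrightarrow0 .
\]
For $j=r$, we look at $m=n$ separately. The function $1/(1-e^{2\pi\ii n\tau})$ has a simple pole at $h/n$ with residue $-1/(2\pi\ii n)$, and $n\delta\to0$. In the Leibniz formula for $\Lambda_n^{(r)}(\tau_n)$, consider the term in which all derivatives fall on this function. Every other term is smaller by a factor $O(n\delta)$. Hence
\[
|\Lambda_n^{(r)}(\tau_n)|\sim\frac{r!\,n^{k-1}}{2\pi}\,|w(\tau_n)|^n\,\delta^{-r-1}=\kappa^{-n/(2r+1)+o(n)}\longrightarrow\infty .
\]
By~\eqref{eq:bound}, the indices $2n,3n,\dots$ contribute at most $\kappa^{2n+o(n)}\delta^{-r-1}$, which is negligible in comparison. This proves Claim~2.

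\medskip
Suppose now that $P(\Lambda,\dots,\Lambda^{(r)})=0$, with $r$ minimal. Then $P$ has degree $d\ge1$ in its last variable. Let $Q\neq0$ be the coefficient of the $d$-th power of that variable. Divide the equation by $(\Lambda^{(r)})^d$ and pass to the limit along the sequence of Claim~2. We find that $Q$, with its coefficients evaluated at $\xi$, vanishes at $(\ell_0(\xi),\dots,\ell_{r-1}(\xi))$ for every $\xi\in\Xi$.

By Claim~1, the holomorphic function $Q(\Lambda,\dots,\Lambda^{(r-1)})$ therefore has non-tangential limit $0$ on $\Xi$. By the Luzin--Privalov theorem, it vanishes identically. For $r\ge1$ this contradicts the minimality of $r$, and for $r=0$ it contradicts $Q\ne0$.
\end{proof}

\subsection{The classes $R^s(\top)$ and $R^s(\top,\bot)$}

Let $B(x)$ be the generating function of $R^s(\top,\bot)$. By~\cite[Theorem~13]{AP}, this class is in bijection with rushed Dyck paths of semilength at least $2$, and $B(x)=\sum_{k\ge1}x^k/F_{k+2}(x)$; see~\cite[Section~4.2.2]{AP} and Bacher~\cite{Bacher}. Equivalently,
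\begin{equation}\label{eq:B}
x+x^2+x^2B(x)=\frac{1-q}{1+q}\sum_{m\ge1}\frac{1}{1-q^m}\Bigl(\frac q{1+q}\Bigr)^m .
\end{equation}

\begin{theorem}\label{thm:trans}
The series $A(x)$ and $B(x)$ are differentially transcendental. In particular, neither is D-finite, and Table~\ref{tab:nature} holds.
\end{theorem}

\begin{proof}
We first continue $A$ to $\Omega=\mathbb C\setminus[\rho,\infty)$. On $\Omega$, the function $q$ is holomorphic and $|q|<1$. The function $\eta$, with $t=1$, is holomorphic there too, because its radicand vanishes only at $\rho$, $1/4$, and $1/\rho$.

We claim that $|\eta|<|x|^{1/2}$ on $\Omega\setminus\{0\}$. This is true near $0$, so it suffices to exclude equality. Let $\mu^2=1/x$. The equation for $\eta$ reads
\[
\mu\eta+\frac1{\mu\eta}=\mu^3-5\mu .
\]
If $|\mu\eta|=1$, then $\mu^3-5\mu\in[-2,2]$. This cubic takes the values $-2,2,-2,2$ at the points $-1-\sqrt2,\,-2,\,2,\,1+\sqrt2$. So all solutions $\mu$ are real and satisfy $|\mu|\le1+\sqrt2$. This means $x\ge\rho$, which proves the claim.

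It follows that $|\omega|<|1+q|\,|x|^{1/2}=|q|^{1/2}<1$ on $\Omega\setminus\{0\}$. Hence~\eqref{eq:lambert} continues $A$ holomorphically to $\Omega$. Any algebraic differential equation for $A$ would hold throughout $\Omega$.

Put $q=e^{2\pi\ii\tau}$, so that $x=1/(4\cos^2\pi\tau)$, and let $U$ be a small disc around $\tau=1/3$. Then $x$ is near $1$ and $dx/d\tau\ne0$ on $U$, and $U^+$ is mapped into $\Omega$. At $x=1$, the roots of the equation for $\eta$ are $-2\pm\sqrt3$. By the claim, $\eta$ agrees on $U^+$ with the branch through $-2+\sqrt3$. Thus $w=-\omega$ extends holomorphically to $U$, and $|w(1/3)|=2-\sqrt3\in(0,1)$.

By~\eqref{eq:lambert}, we have $A=g_0+g_1\Lambda$ on $U^+$. Here $\Lambda$ is the function of Proposition~\ref{prop:crit} with $k=2$, the functions $g_0,g_1$ are holomorphic on $U$, and $g_1$ has no zeros. By the chain rule, $(A,dA/dx,\dots,d^rA/dx^r)$ is obtained from $(\Lambda,\dots,\Lambda^{(r)})$ by an invertible triangular affine substitution with coefficients holomorphic on $U$. A non-zero equation for $A$ would therefore give one for $\Lambda$, contrary to Proposition~\ref{prop:crit}.

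For $B$, the series~\eqref{eq:B} converges in the connected domain $|q|<1$, $\operatorname{Re}q>-1/2$. We apply the same argument near $\tau=1/4$, with $k=0$ and $w=q/(1+q)$. At this point $|w|=1/\sqrt2$ and $dx/d\tau\neq0$.
\end{proof}

\subsection{Summary concerning classes of inversion sequences}

Corollary~\ref{cor:lambert}, the estimate for $a_n$ in Theorem~\ref{thm:asy}, and Theorem~\ref{thm:trans} apply to all nine classes of Case~166 of~\cite{CM}. They also connect this case with Case~207, which consists of
\[
I(100,101,110,201),\qquad I(100,101,110,210),\qquad I(101,110,120,210).
\]
Ma, Mansour, and Zhang~\cite[Section~6]{MMZ} proved that these three classes, with the empty sequence included, have the generating function
\begin{equation}\label{eq:MMZ}
G(x)=\frac1x+\Bigl(1+\frac{(1+q)(1-q)^3}{q^2}\sum_{m\ge1}\frac{m^2(q\nu)^m}{1-q^m}\Bigr)^{-1},
\end{equation}
where $\nu=-q+O(q^2)$ is the power series root of $q+(1-2q-2q^2+q^3)\nu+q^2\nu^2=0$.

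\begin{cor}\label{cor:207}
We have $1+A(x)=1/(1-xG(x))$. In particular, $G$ is differentially transcendental.
\end{cor}

\begin{proof}
For $t=1$, equation~\eqref{eq:omega} says that $q^2-(1-2q-2q^2+q^3)\omega+q\omega^2=0$. Hence $q\nu=-\omega$. By~\eqref{eq:lambert}, the expression in parentheses in~\eqref{eq:MMZ} is $-x(1+A)$. So $xG=1-1/(1+A)$, and the last claim follows from Theorem~\ref{thm:trans}.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:207} says that $\top$-avoiding strong rectangulations are equinumerous with finite sequences of objects from Case~207, where an inversion sequence of length $n$ is given size $n+1$. Our proof compares two formulas, and we do not know a decomposition of rectangulations that explains the identity.

Theorem~\ref{thm:trans} concerns the counting series; we have not classified the other specializations of $\Phi$. Proposition~\ref{prop:crit} is not specific to rectangulations. It would be interesting to extend it to the $q$-series of~\cite{ZJ}, whose differential transcendence was conjectured in~\cite{AHPSV}.

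\end{document}
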